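\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\cC{\mathcal{C}}
\def\fl{\operatorname{fl}}
\def\dv{\operatorname{div}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Free boundaries of dead-core systems]{Free boundary regularity and rigidity for dead-core systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study non-negative solutions of the dead-core system $F(D^2u,x)=v^p$, $G(D^2v,x)=u^q$, where $0<p,q\le1$, $pq<1$, and the operators are differentiable with proportional linearizations at the zero matrix. We prove that the free boundary is $C^{1,\gamma}$ wherever the dead core is close in measure to a half-space, and real analytic when $F=G=\Delta$. In the latter case the problem turns out to be overdetermined: a piece of regular free boundary determines both components nearby, and every analytic hypersurface occurs. A relative entropy identity takes the place of the comparison principle.
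\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s1}
When a reaction consumes a substance faster than diffusion can supply it, its density vanishes on a whole region, the dead core. For two densities $u,v\ge0$, each driving the absorption of the other, the model is
\begin{equation}\label{system}
\left\{
\begin{array}{ccc}
F(D^2u,x)=v^p & \text{in} & \Omega,\\[0.2cm]
G(D^2v,x)=u^q & \text{in} & \Omega,
\end{array}
\right.
\end{equation}
where $\Omega\subset\R^n$, $n\ge2$, $pq<1$, and $F$, $G$ are uniformly elliptic. We write $K:=\{u=v=0\}$ for the dead core and $\Gamma:=\partial K\cap\Omega$ for the free boundary. Ara\'ujo and Teymurazyan \cite{AT} showed that $u$ and $v$ vanish on $\Gamma$ with the exponents
$$
\alpha:=\frac{2(1+p)}{1-pq}\quad\text{and}\quad\beta:=\frac{2(1+q)}{1-pq},
$$
and, for constant coefficients, that $\Gamma$ is porous. Degenerate operators are considered in \cite{WJ}, existence for related systems in \cite{EJS}, and unique continuation in \cite{MNS}. As far as we know, no smoothness result for $\Gamma$ is available when $p,q>0$, even for
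\begin{equation}\label{model}
\Delta u=v^p,\qquad\Delta v=u^q.
\end{equation}
The purpose of this paper is to prove one.

For a single equation, the regularity of the free boundary goes back to Alt and Phillips \cite{AP}; see \cite{DS,RR} for later developments and \cite{T16,WY} for fully nonlinear operators. The known results for systems concern cooperative gradient systems \cite{ASUW,DJS,FK,FSW}, coupled obstacle problems \cite{AT26}, or problems where scalar sub- and super-solutions can be built from the components \cite{MTV}. Their tools are missing for \eqref{model}. The order compatible with the coupling is that of $(u,-v)$, whereas a translation of the one-dimensional solution moves $u$ and $v$ in the same direction. The energy has the indefinite principal part $\int\nabla u\cdot\nabla v$, so solutions are not minimizers, and the derivative of the associated Weiss functional \cite{W99} has no evident sign.

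We measure the flatness of the dead core by
$$
\fl(x_0,r):=\min_{|e|=1}\,r^{-n}\left|B_r(x_0)\cap\big(K\,\triangle\,\{(x-x_0)\cdot e\le0\}\big)\right|.
$$
Let $0<p,q\le1$, $pq<1$, and let $F$, $G$ be differentiable with proportional linearizations at the zero matrix, as in \eqref{operators}, \eqref{proportional} below. No convexity is required. Our main result (Theorem \ref{main}) provides $\eps>0$ such that, for $x_0\in\Gamma$,
$$
\liminf_{r\to0}\fl(x_0,r)<\eps\quad\Longrightarrow\quad\Gamma\text{ is a }C^{1,\gamma}\text{ hypersurface near }x_0.
$$
For \eqref{model}, flatness in a single ball is enough, and $\Gamma$ is then \textit{real analytic} in a smaller ball. The hypothesis involves only the set $K$: we assume no bound, no monotonicity, and no closeness of $(u,v)$ to a profile. In particular, the conclusion holds at every point of the reduced boundary of $K$.

This regularity reveals a rigidity. Although one prescribes two functions on $\partial\Omega$, near a flat point a solution of \eqref{model} is determined by the single hypersurface $\Gamma$. Conversely, every analytic hypersurface is locally a free boundary (Theorem \ref{bijection}). When $p=q$, and $\Omega$ is, say, a ball with positive boundary data, one flat point forces
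$$
u\equiv v\quad\text{in }\Omega.
$$
Thus, if the two boundary data differ, there is no dead core of positive measure and finite perimeter (Corollary \ref{equal}). We also show that entire solutions whose dead core is flat at infinity are one-dimensional (Theorem \ref{liouville}).

There are two main ingredients. The first is a Rellich identity (cf.\ \cite{Mi}) for the difference between $(u,v)$ and a half-space solution. As in the relative entropy method for conservation laws \cite{D79}, its bulk term has a sign because the \textit{reference} solution is monotone and the nonlinearities are concave. It supplies the compactness needed for an excess decay argument in the manner of De Giorgi. The second is a classification of solutions supported in exactly a half-space, obtained by averaging over all scales.

Our results do not cover $\max\{p,q\}>1$ or the Pucci operators, both allowed in \cite{AT}. Nor do we prove that dead cores always have finite perimeter.

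The paper is arranged as follows. Section \ref{s2} contains the setting and growth estimates, and Section \ref{s3} the relative entropy inequality (Proposition \ref{cacc}). In Section \ref{s4}, we obtain regularity near half-space solutions (Propositions \ref{epsreg} and \ref{analytic}). Unique continuation from the free boundary is established in Section \ref{s5}. In Section \ref{s6}, we classify solutions supported in a half-space (Theorem \ref{halfspace}) and prove the main result. Its consequences are collected in Section \ref{s7}. Solutions with a prescribed dead core are constructed in Appendix \ref{app}.

\section{Setting and growth estimates}\label{s2}
In this section, we reduce \eqref{system} to a perturbation of \eqref{model}. We always assume $0<p,q\le1$ and $pq<1$. Then $\alpha,\beta>2$ and
\begin{equation}\label{exponents}
p\beta=\alpha-2,\quad q\alpha=\beta-2,\quad|\alpha-\beta|\le2,\quad\beta(1-p)+\alpha(1-q)=4.
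\end{equation}
Solutions of \eqref{system} are continuous, non-negative viscosity solutions. Each $\mathcal F\in\{F,G\}$ satisfies
\begin{equation}\label{operators}
\mathcal F(0,x)=0,\quad\lambda I\le D_M\mathcal F\le\Lambda I,\quad D_M\mathcal F\text{ is H\"older continuous in }(M,x),
\end{equation}
and
\begin{equation}\label{proportional}
D_MF(0,x)\text{ and }D_MG(0,x)\text{ are proportional for each }x\in\Omega.
\end{equation}
Set $\kappa_1:=\alpha(\alpha-1)$, $\kappa_2:=\beta(\beta-1)$, and fix $0<\sigma<\min\{p,q\}$. Constants depending only on $n,p,q,\sigma$ are called universal.

\begin{definition}
A pair of non-negative $C^2$ functions is a $\mu$-solution if
$$
\operatorname{tr}(A_1D^2u)=\kappa_1v^p,\qquad\operatorname{tr}(A_2D^2v)=\kappa_2u^q,
$$
where $\|A_i-I\|_{C^{0,\sigma}}\le\mu$, and $A_1(z)$, $A_2(z)$ are proportional for each $z\in\Gamma$.
\end{definition}

The number $\mu$ is always below a small universal constant. Up to constant factors, $0$-solutions are the solutions of \eqref{model}, and $((x_n)_+^\alpha,(x_n)_+^\beta)$ is one of them. The rescalings
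$$
u_{z,r}(x):=r^{-\alpha}u(z+rx),\qquad v_{z,r}(x):=r^{-\beta}v(z+rx)
$$
form a $\mu$-solution for $r\le1$, and for every $r$ if $\mu=0$. By Schauder estimates, a locally bounded sequence of $\mu_j$-solutions with $\mu_j\to0$ has a subsequence converging locally in $C^2$ to a $0$-solution.

We use the iteration lemma \cite[Chapter V, Lemma 3.1]{G83}: if $M\ge0$ is bounded on $[R,R']$ and
\begin{equation}\label{iteration}
M(R_1)\le\tfrac12M(R_2)+A(R_2-R_1)^{-k}\quad\text{whenever }R_1<R_2,
\end{equation}
then $M(R)\le C_kA(R'-R)^{-k}$. The next lemma is a version of the growth and non-degeneracy estimates of \cite{AT}. We include a proof, since we need universal constants and variable coefficients. Put $\rho:=\max\{u^{1/\alpha},v^{1/\beta}\}$.

\begin{lemma}\label{growth}
Let $(u,v)$ be a $\mu$-solution in $B_r(z)$, $r\le2$. There are universal $C,c_0>0$ such that
\begin{enumerate}
\item[(i)] $\rho\le C(\rho(z)+r)$ in $B_{3r/4}(z)$;
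\item[(ii)] if $\rho\le c_0r$ in $B_r(z)$, then $\rho=0$ in $B_{r/2}(z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may take $z=0$, $r=1$. Let $M(R):=\sup_{B_R}\rho$ and $\frac34\le R_1<R_2\le\frac78$. The Harnack inequality \cite{CC}, along chains of $O(|\log(R_2-R_1)|)$ balls, gives
$$
M(R_1)\le C(R_2-R_1)^{-k}\left(\rho(0)+M(R_2)^{1-2/\alpha}+M(R_2)^{1-2/\beta}\right).
$$
Young's inequality and \eqref{iteration} yield (i).

Next, there is a universal $C_1$ such that every $\mu$-solution in $B_{C_1}$ with $\rho(0)=1$ has $\sup\rho>2$. Otherwise we obtain a bounded entire $0$-solution with $\rho(0)=1$. Testing with a cut-off function, and using subharmonicity and $p,q\le1$, we get $u(0)+v(0)\le C\fint_{B_R}(u^q+v^p)\le CR^{-2}$ for all $R$, which is absurd. Now let $\rho\le c_0<1/(4C_1)$ and $\rho(x_0)>0$ for some $x_0\in B_{1/2}$. By scaling, there are points $x_j$ with $|x_{j+1}-x_j|\le C_1\rho(x_j)$ and $\rho(x_{j+1})\ge2\rho(x_j)$. The construction never leaves $B_1$, as $C_1\sum\rho(x_j)\le2C_1c_0$. This contradicts the bound on $\rho$.
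\end{proof}

\begin{lemma}\label{reduction}
Let $(u,v)$ solve \eqref{system} and $0\in\Gamma$. After a linear change of variables, with distortion controlled by $\lambda,\Lambda$, and multiplication of $u$, $v$ by constants, $(u_{0,r},v_{0,r})$ is an $O(r^\sigma)$-solution in $B_2$ as $r\to0$. Here $\sigma$ depends only on $n,p,q,\lambda,\Lambda$ and the H\"older exponent in \eqref{operators}.
\end{lemma}
\begin{proof}
The proof of Lemma \ref{growth}(i) applies to \eqref{system}, so $r^{-2}u(rx)$ and $r^{-2}v(rx)$ tend to zero uniformly in $B_1$. The right-hand sides are H\"older continuous by the Krylov--Safonov theorem. By \cite[Theorem 2.2]{PT}, which extends \cite{S07}, a solution of $\mathcal F(D^2w,x)=h$ in $B_1$, with $\mathcal F$ as in \eqref{operators}, $h$ H\"older continuous and $h(0)=0$, has a H\"older continuous Hessian in $B_{1/2}$, provided $\sup|w|$ is small in terms of these data. Hence $D^2u$, $D^2v$ are H\"older continuous near the origin, and they vanish on $\Gamma$ by the growth estimate. The matrices
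$$
A_1(x):=\int_0^1D_MF(sD^2u(x),x)\,ds,\qquad A_2(x):=\int_0^1D_MG(sD^2v(x),x)\,ds
$$
are thus H\"older continuous and, by \eqref{proportional}, proportional on $\Gamma$. Also $\operatorname{tr}(A_1D^2u)=v^p$ and $\operatorname{tr}(A_2D^2v)=u^q$. It remains to normalize $A_1(0)=A_2(0)=I$ and the constants $\kappa_i$, which is possible since $pq\ne1$.
\end{proof}

\section{A relative entropy inequality}\label{s3}
In this section, $(u,v)$ is a $\mu$-solution in $B_2$ with $0\in\Gamma$. We compare it with a half-space solution. For $t:=x\cdot e-c$, where $|e|=1$ and $|c|\le1$, set
$$
U:=t_+^\alpha,\quad V:=t_+^\beta,\quad f:=u-U,\quad g:=v-V,\quad E:=\int_{B_1}(f^2+g^2).
$$
We call $E$ the excess with respect to $t$. Since $f$, $g$ are universally Lipschitz in $B_1$,
\begin{equation}\label{sup}
\sup_{B_1}(|f|+|g|)\le CE^{\frac1{n+2}}.
\end{equation}
A subscript $t$ denotes the derivative in the direction $e$. Define
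\begin{align*}
W&:=\kappa_1\int_V^v(s^p-V^p)\,ds+\kappa_2\int_U^u(s^q-U^q)\,ds,\\
T&:=f_t\nabla g+g_t\nabla f-(\nabla f\cdot\nabla g+W)\,e,\\
\mathcal D&:=\kappa_1V_t\,(V^p+pV^{p-1}g-v^p)+\kappa_2U_t\,(U^q+qU^{q-1}f-u^q),
\end{align*}
with $\mathcal D:=0$ for $t\le0$. By concavity, $\mathcal D\ge0$. Also $\mathcal D\le C(t^{\alpha-3}+t^{\beta-3})$ in $B_1\cap\{t>0\}$, so $\int_{B_1}\mathcal D\le C$. Differentiating,
$$
\dv T=g_t\Delta f+f_t\Delta g-W_t,\qquad W_t=\kappa_1(v^p-V^p)g_t+\kappa_2(u^q-U^q)f_t-\mathcal D.
$$
Here we used that $V^p$ and $U^q$ are absolutely continuous in $t$. Therefore
\begin{equation}\label{identity}
\dv T=\mathcal D+O(\mu)\quad\text{in }B_1.
\end{equation}
The flux $T$ is one degree more homogeneous than $\mathcal D$, and so it can be absorbed near $\{t=0\}$. To make this precise, for $z\in\{t=0\}$ set
$$
\omega(z,r):=\sup_{B_r(z)}\left(r^{-\alpha}|f|+r^{-\beta}|g|\right).
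$$

\begin{lemma}\label{local}
There are universal $\delta,c,C>0$ such that, if $B_{2r}(z)\subset B_1$ and $\omega(z,2r)\le\delta$, then
\begin{enumerate}
\item[(i)] $u=v=0$ near $z-re$;
\item[(ii)] at the point $x=z+re$,
$$
|T|+r^{\beta-\alpha-2}f^2+r^{\alpha-\beta-2}g^2\le Cr\Big(\fint_{B_{r/2}(x)}\mathcal D+\mu^2\Big);
$$
\item[(iii)] if, in addition, $\omega(z,r)\ge\delta$, then $\int_{B_{2r}(z)}\mathcal D\ge c\,r^{n+\alpha+\beta-3}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Rescale to $z=0$, $r=1$. For small $\delta$, (i) follows from Lemma \ref{growth}(ii), and $u/U$, $v/V\in[\frac12,2]$ in $B_{1/2}(e)$. In this ball,
$$
|\Delta f|\le C(|g|+\mu),\quad|\Delta g|\le C(|f|+\mu),\quad\mathcal D\ge c(1-q)f^2+c(1-p)g^2.
$$
If $p,q<1$, interior estimates give (ii). If $p=1$, then $q<1$ and $\kappa_1g=\Delta f+O(\mu)$. Thus $\|g\|_{H^{-2}}+\|\Delta g\|_{L^2}\le C(\|f\|_{L^2}+\mu)$, which bounds $g$ locally in $L^2$, and we conclude as before. The case $q=1$ is symmetric.

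If (iii) fails along a sequence with $c,\mu\to0$, Fatou's lemma gives a $0$-solution in $B_2$ with $\mathcal D=0$ and $\omega(0,2)\le\delta\le\omega(0,1)$. One of the two powers is strictly concave, so $f=0$ or $g=0$ in $B_2\cap\{t>0\}$, and by the equations both vanish there. Hence $(f,g)$ equals $(u,v)$ for $t\le0$ and zero for $t>0$, and is itself a $0$-solution. For small $\delta$, Lemma \ref{growth}(ii) gives $f=g=0$ in $B_1$, a contradiction.
\end{proof}

\begin{proposition}\label{cacc}
There is a universal $C$ such that
\begin{equation}\label{cacc1}
\int_{B_{1/2}}\mathcal D\le C(E+\mu).
\end{equation}
Moreover, if $s$ is universally small and $E\le s^k$, where $k:=(n+2)(\alpha+\beta)$, then
\begin{equation}\label{cacc2}
\int_{B_{1/4}\cap\{t<s\}}(f^2+g^2)\le Cs\,(E+\mu).
\end{equation}
\end{proposition}
\begin{proof}
Let $\frac14\le R_1<R_2\le1$, $R:=(R_1+R_2)/2$, and $s\le c_1(R_2-R_1)$ with $c_1$ small and universal. Suppose $E\le s^k$. We claim that
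\begin{equation}\label{strip}
\int_{B_R\cap\{t<s\}}(|T|+f^2+g^2)\le Cs\Big(\int_{B_{R_2}}\mathcal D+\mu\Big).
\end{equation}
By \eqref{sup}, $|f|+|g|\le Cs^{\alpha+\beta}$ in $B_1$. Hence the integrand vanishes for $t\le-s$, by Lemma \ref{growth}(ii). Let $z$ be the projection on $\{t=0\}$ of a point of $B_R\cap\{|t|<s\}$. Then $\omega(z,r)<\delta$ for $s\le r\le2s$. Let $r(z)<s$ be the largest $r\le2s$ with $\omega(z,r)\ge\delta$, and $r(z):=0$ if there is none.

At the points $z+te$ with $r(z)<|t|<s$, Lemma \ref{local}(i) or (ii) applies with $r=|t|$. Since $|\alpha-\beta|\le2$, Fubini's theorem bounds their contribution by the right-hand side of \eqref{strip}. Up to a null set, the remaining points lie in the balls $B_{2r(z)}(z)$. By Vitali's lemma, there are disjoint balls $B_{2r_i}(z_i)$ in this family such that the balls $B_{10r_i}(z_i)$ cover them all. In $B_{10r_i}(z_i)$, Lemma \ref{growth}(i) and gradient estimates bound the integrand by $Cr_i^{\alpha+\beta-2}$. By Lemma \ref{local}(iii), the contribution of these points is at most
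$$
C\sum_ir_i^{n+\alpha+\beta-2}\le Cs\sum_i\int_{B_{2r_i}(z_i)}\mathcal D\le Cs\int_{B_{R_2}}\mathcal D.
$$
This proves \eqref{strip}.

In $B_1\cap\{t>s/2\}$ we have $u/U$, $v/V\in[\frac12,2]$. Therefore $W\le Cs^{-4}(f^2+g^2)$ and $|\Delta f|+|\Delta g|\le Cs^{-4}(|f|+|g|)+C\mu$ there. The energy estimate gives $\int_{B_R\cap\{t\ge s\}}|T|\le Cs^{-4}(E+\mu)$. Test \eqref{identity} with a cut-off function between $B_{R_1}$ and $B_R$, and take $s=c_1(R_2-R_1)$. If $c_1$ is small, we obtain
$$
\int_{B_{R_1}}\mathcal D\le\frac12\int_{B_{R_2}}\mathcal D+\frac{C(E+\mu)}{(R_2-R_1)^k}.
$$
This also holds when $E>s^k$, because $\int_{B_1}\mathcal D\le C$. Now \eqref{iteration} gives \eqref{cacc1}, and \eqref{strip} with $R_1=\frac14$, $R_2=\frac12$ gives \eqref{cacc2}.
\end{proof}

\section{Regularity near half-space solutions}\label{s4}
In this section, we show that small excess implies regularity of the free boundary.

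\subsection{The linearized system}
Write $x=(x',t)$ and $B_r^+:=B_r\cap\{t>0\}$. The linearization at $(U,V)$ is
\begin{equation}\label{linear}
\Delta f=Pg,\quad\Delta g=Qf,\qquad P:=p\kappa_1t^{\alpha-\beta-2},\quad Q:=q\kappa_2t^{\beta-\alpha-2}.
\end{equation}
With $f=\alpha t^{\alpha-1}\xi$, $g=\beta t^{\beta-1}\eta$ and $\zeta:=(\xi,\eta)$, it becomes
$$
\cL\zeta:=\begin{pmatrix}
t\Delta\xi+2(\alpha-1)\xi_t+(\alpha-1)(\alpha-2)(\xi-\eta)/t\\
t\Delta\eta+2(\beta-1)\eta_t+(\beta-1)(\beta-2)(\eta-\xi)/t
\end{pmatrix}=0.
$$
Let $\nu:=\alpha+\beta-5>-1$.

\begin{lemma}\label{linreg}
Let $\cL\zeta=0$ in $B_1^+$ and $\int_{B_1^+}t^\nu|\zeta|^2\le1$. There is an affine function $\ell(x')$, with universally bounded coefficients, such that
$$
|\zeta-(\ell,\ell)|\le C|x|^2\quad\text{in }B_{1/2}^+.
$$
If also $\zeta=O(t)$, then $|\zeta|\le C_mt^m$ in $B_{1/2}^+$ for every $m$, with $C_m$ independent of $\zeta$.
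\end{lemma}
\begin{proof}
Define $T$ as before, now with $W=\frac12(Pg^2+Qf^2)$. Then
$$
\dv T=\mathcal D:=\frac{\beta(1-p)Pg^2+\alpha(1-q)Qf^2}{2t}\le Ct^\nu|\zeta|^2,
$$
and Lemma \ref{local}(ii) holds, by the same proof, with $\mu=0$ and without any smallness condition. Thus $\int_{\{t<s\}}|T|=o(s)$ locally, and no boundary term appears at $t=0$. The absorption argument of Proposition \ref{cacc} gives
\begin{equation}\label{lincacc}
\int_{B_{R_1}^+}t^\nu|\zeta|^2\le C(R_1,R_2)\int_{B_{R_2}^+}t^{\nu+2}|\zeta|^2,\qquad R_1<R_2,
\end{equation}
for every solution with $\int_{B_{R_2}^+}t^\nu|\zeta|^2<\infty$. Interior estimates bound $\int t^{\nu+2}|\nabla\zeta|^2$ locally by $\int t^\nu|\zeta|^2$. Applying \eqref{lincacc} to $x'$-derivatives of mollifications of $\zeta$ in $x'$, we get inductively $\int_{B_{7/8}^+}t^\nu|\nabla_{x'}^j\zeta|^2\le C_j$. Interior estimates and the Sobolev inequality in $x'$ then yield
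\begin{equation}\label{rough}
|\nabla_{x'}^j\zeta|\le C_jt^{s_*}\quad\text{for }|x'|,t<\tfrac12,\qquad s_*:=-\tfrac12(\alpha+\beta-4).
\end{equation}

Now write the system as $\cP(t\partial_t)\zeta=-t^2\Delta_{x'}\zeta$, where
$$
\cP(s):=\begin{pmatrix}(s+\alpha-1)(s+\alpha-2)&-(\alpha-1)(\alpha-2)\\-(\beta-1)(\beta-2)&(s+\beta-1)(s+\beta-2)\end{pmatrix}.
$$
We have $\det\cP=S(S+c_*)$, with $S(s):=s(s+\alpha+\beta-3)$ and $c_*:=(\alpha-1)(\beta-2)+(\alpha-2)(\beta-1)$. The vertex of $S$ is at $s_*-\frac12$, and
$$
S(s_*)+c_*=(\alpha-2)(\beta-2)+\tfrac12(\alpha+\beta-4)-\tfrac14(\alpha-\beta)^2>0,
$$
since $|\alpha-\beta|\le\min\{2,\alpha+\beta-4\}$. Hence $0$ is a simple root, with kernel spanned by $(1,1)$, and the other three roots have real part less than $s_*$.

By variation of constants, if the right-hand side of the ordinary differential system is $O(t^m)$, with $m>s_*$, $m\ne0$, a solution which is $O(t^{s_*})$ equals $h(x')(1,1)+O(t^m)$, with $h$ bounded. We apply this to all $x'$-derivatives of $\zeta$, starting from \eqref{rough} and gaining up to two powers of $t$ each time. After finitely many steps they are all bounded. One more step gives $\zeta=h(x')(1,1)+O(t^2)$, and likewise for the $x'$-derivatives, with all derivatives of $h$ bounded. Take $\ell$ to be the first order Taylor polynomial of $h$. If $\zeta=O(t)$, then $h=0$ and the iteration continues indefinitely.
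\end{proof}

\subsection{Decay of the excess}

\begin{lemma}\label{decay}
There are universal $\theta,\bar\eps\in(0,1)$ and $C$ with the following property. Let $(u,v)$ and $t=x\cdot e-c$ be as in Section \ref{s3}, with $E,\mu\le\eps^2\le\bar\eps^2$. Then $(u_{0,\theta},v_{0,\theta})$ has excess at most $\theta\eps^2$ with respect to some $x\cdot e'-c'$, where $|e'|=1$, $|e'-e|\le C\eps$ and $|c'|\le1$.
\end{lemma}
\begin{proof}
It suffices to prove the conclusion along a subsequence of any sequence with $\eps_j\to0$, with $\theta$, $C$ independent of the sequence. Take $e=e_n$. Since $0\in\Gamma$, \eqref{sup} and Lemma \ref{growth}(ii) give $c_j\to0$. By interior estimates, a subsequence of $(f_j,g_j)/\eps_j$ converges locally uniformly in $B_1^+$ to a solution $(f,g)$ of \eqref{linear}. By \eqref{cacc2}, the convergence is strong in $L^2(B_{1/4})$, once $(f,g)$ is extended by zero. By Lemma \ref{local}(ii), \eqref{cacc1} and Fatou's lemma, the corresponding $\zeta$ satisfies $\int_{B_{1/4}^+}t^\nu|\zeta|^2\le C$.

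Let $\ell$ be given by Lemma \ref{linreg}, applied in $B_{1/4}^+$, and put $\tilde t_j:=(t_j+\eps_j\ell)/|e_n+\eps_j\nabla\ell|$. Then
$$
\eps_j^{-1}\left(u_j-(\tilde t_j)_+^\alpha\right)\to\alpha t_+^{\alpha-1}(\xi-\ell)=O(|x|^{\alpha+1})\quad\text{in }L^2(B_{1/8}),
$$
and similarly for $v_j$. For $\theta<\frac18$, the excess of the rescaled pair with respect to $\tilde t_j(\theta x)/\theta$ is thus at most $(C\theta^2+o(1))\eps_j^2$. Choose $\theta$ with $C\theta<1$.
\end{proof}

\begin{proposition}\label{epsreg}
There are universal $\eps_0,\gamma,r_0\in(0,1)$ such that, if $(u,v)$ is as in Section \ref{s3} and $E,\mu\le\eps_0^2$, then $K\cap B_{r_0}$ is the subgraph of a $C^{1,\gamma}$ function. If $\mu=0$, then, for $z\in\Gamma\cap B_{r_0}$ with normal $e_z$ and $|x-z|<r_0$,
\begin{equation}\label{expansion}
\left|u^{1/\alpha}-((x-z)\cdot e_z)_+\right|+\left|v^{1/\beta}-((x-z)\cdot e_z)_+\right|\le C|x-z|^{1+\gamma}.
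\end{equation}
\end{proposition}
\begin{proof}
Let $z\in\Gamma\cap B_{1/4}$. As $A_1(z)$, $A_2(z)$ are proportional, a linear change of variables and a multiplication of $u$, $v$ by constants, both $O(\mu)$-close to the identity, make $A_1(z)=A_2(z)=I$. The rescaling at $z$ by $r$ is then a $C\mu r^\sigma$-solution, and for $r=\frac14$ it has excess at most $C\eps_0^2$. Iterating Lemma \ref{decay}, the rescaling by $r_j=\theta^j/4$ has excess at most $C\eps_0^2r_j^\sigma$ with respect to some $x\cdot e^j-c_j$, where $|e^j-e_z|\le C\eps_0r_j^{\sigma/2}$ for a unit vector $e_z$ with $|e_z-e|\le C\eps_0$.

By \eqref{sup}, $u_{z,r_j}^{1/\alpha}$ and $v_{z,r_j}^{1/\beta}$ differ from $(x\cdot e^j-c_j)_+$ in $B_1$ by at most $C(\eps_0r_j)^\gamma$, for a universal $\gamma$. The same bound holds for $|c_j|$, by $z\in\Gamma$ and Lemma \ref{growth}(ii). This gives \eqref{expansion} in the normalized variables, with constant $C\eps_0^\gamma$. Using Lemma \ref{growth}(ii) again, a point $x$ near $z$ belongs to $K$ if $(x-z)\cdot e_z<-C\eps_0^\gamma|x-z|^{1+\gamma}$, and does not if $(x-z)\cdot e_z>C\eps_0^\gamma|x-z|^{1+\gamma}$. Since this holds uniformly in $z$, the free boundary is a $C^{1,\gamma}$ graph.
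\end{proof}

\subsection{Analyticity}
We combine the hodograph transform \cite{KN} with Angenent's parameter method \cite{A90}; see \cite{FK} for a cooperative system. We do not invert the linearized operator, but only use a lower bound for it, proved by scaling as in \cite{Si}. For $w=(w_1,w_2)$, put
$$
Jw:=\left(tD^2w,\ Dw,\ (w_2-w_1)/t\right).
$$
For $\gamma\in(0,1)$, let $\mathcal X$ be the Banach space of $w\in C^{1,\gamma}(\{t\ge0\})$, supported in $\overline B_1$, with $Jw\in C^{0,\gamma}$, normed by $\|Jw\|_{C^{0,\gamma}}$.

\begin{lemma}\label{schauder}
For $w\in\mathcal X$ one has $\|w\|_{\mathcal X}\le C[\cL w]_\gamma$.
\end{lemma}
\begin{proof}
On $\{t=0\}$ we have $w_1=w_2$, and also $tD^2w=0$, since $Dw$ is continuous. Let $S:=[Dw]_\gamma+[\cL w]_\gamma$. Then $[(w_2-w_1)/t]_\gamma\le CS$, and so $[t\Delta w]_\gamma\le CS$. Interior Schauder estimates in balls of radius $t/2$ give $|D^2w|\le CSt^{\gamma-1}$ and $[tD^2w]_\gamma\le CS$. It remains to show that $[Dw]_\gamma\le C[\cL w]_\gamma$.

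Otherwise, there are $w^j$ with $[Dw^j]_\gamma=1$ and $[\cL w^j]_\gamma\to0$. Take two points, at distance $r_j$, where the H\"older quotient of $Dw^j$ exceeds $\frac12$. As $|D^2w^j|\le Ct^{\gamma-1}$, they lie within $Cr_j$ of a point $z_j\in\{t=0\}$. The first order Taylor polynomial $\pi_j$ of $w^j$ at $z_j$ satisfies $\cL\pi_j\equiv\cL w^j(z_j)$. Hence $r_j^{-1-\gamma}(w^j-\pi_j)(z_j+r_jx)$ subconverges to some $w\not\equiv0$ with $\cL w=0$ in $\{t>0\}$ and $|w|\le C|x|^{1+\gamma}$. Apply Lemma \ref{linreg} to $R^{-1-\gamma}w(Rx)$. Necessarily $\ell=0$, so $|w|\le CR^{\gamma-1}|x|^2$ in $B_{R/2}^+$. Letting $R\to\infty$ gives $w\equiv0$, a contradiction.
\end{proof}

\begin{proposition}\label{analytic}
If $\mu=0$ in Proposition \ref{epsreg}, then $\Gamma\cap B_{r_0}$ is real analytic.
\end{proposition}
\begin{proof}
Move the point under consideration to the origin, with normal $e_n$. Outside $K$, the functions $\phi:=u^{1/\alpha}$ and $\psi:=v^{1/\beta}$ satisfy
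\begin{align*}
\phi\Delta\phi+(\alpha-1)\left(|\nabla\phi|^2-(\psi/\phi)^{\alpha-2}\right)&=0,\\
\psi\Delta\psi+(\beta-1)\left(|\nabla\psi|^2-(\phi/\psi)^{\beta-2}\right)&=0.
\end{align*}
By \eqref{expansion} and interior estimates, they are $C^{1,\gamma}$ up to $\Gamma$, with gradient $e_n$ at the origin, and their derivatives of order $j\ge2$ are $O(\operatorname{dist}(\cdot,K)^{1+\gamma-j})$. Use the coordinates $y=(x',t)$, $t:=\phi(x)$, and define $\zeta(y):=(\phi-x_n,\psi-x_n)$. Then $J\zeta\in C^{0,\gamma}$ and $J\zeta(0)=0$. Since
$$
\partial_{x_j}=\partial_{y_j}+\frac{\xi_{y_j}}{1-\xi_t}\,\partial_t,\qquad\frac\psi\phi=1+\frac{\eta-\xi}t,
$$
the system reads $\mathcal N(J\zeta)=0$, where $\mathcal N$ is analytic near $0$ and $\mathcal N(J\zeta)=\cL\zeta+O(|J\zeta|^2)$. After rescaling, $\|J\zeta\|_{C^{0,\gamma}(B_2^+)}$ is as small as we wish.

Let $\chi\in C_c^\infty(B_1)$ with $\chi(0)=1$. For small $\tau\in\R^{n-1}\times\{0\}$, set
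$$
w(\tau)(y):=\zeta(y+\chi(y)\tau)-\zeta(y).
$$
After decreasing $\gamma$, $w(\tau)\to0$ in $\mathcal X$ as $\tau\to0$. By the chain rule,
$$
\mathcal N\big(M_\tau J(\zeta+w(\tau))\big)=0,
$$
where the matrix $M_\tau(y)$ is smooth in $y$, analytic in $\tau$, and $M_0=I$. The left-hand side is an analytic map of $(w,\tau)$, with values in the Banach algebra $C^{0,\gamma}(B_2^+)$. Its differential $L$ in $w$ at $(0,0)$ is close to $\cL$. By Lemma \ref{schauder}, $L$ is bounded below, and so it has closed range.

Write the equation as $Lw=\mathcal R(w,\tau)$, where $\mathcal R=O(|\tau|+\|w\|^2)$ is a convergent power series. Then $w(\tau)=O(|\tau|)$. If $w=\Pi_j(\tau)+O(|\tau|^{j+1})$ for a polynomial $\Pi_j$ of degree $j$, then $Lw=\mathcal R(\Pi_j,\tau)+O(|\tau|^{j+2})$. As the range of $L$ is closed, it contains the coefficients of the Taylor polynomial of degree $j+1$ of the right-hand side. Applying $L^{-1}$ to it gives $\Pi_{j+1}$. This is the recursion of the analytic implicit function theorem, and $L^{-1}$ is bounded on the range, so the resulting series converges by Cauchy's method of majorants. Its sum solves the equation, and equals $w(\tau)$ because small solutions are unique. Hence $\tau\mapsto w(\tau)(0)=\zeta(\tau)-\zeta(0)$ is analytic. Finally, $\Gamma=\{x_n=-\xi(x',0)\}$.
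\end{proof}

\section{Unique continuation from the free boundary}\label{s5}
We now show that a regular free boundary determines the solution. The scheme, vanishing of infinite order followed by a Carleman estimate, is the one used for uniformly degenerate operators in \cite{M91}.

\begin{proposition}\label{uc}
Let two $0$-solutions have the same dead core near $0\in\Gamma$, lying on one side of a smooth hypersurface. If both satisfy \eqref{expansion} at all nearby free boundary points, then they coincide near the origin.
\end{proposition}
\begin{proof}
Let $(f,g)$ be their difference and $d:=\operatorname{dist}(\cdot,K)$. By \eqref{expansion}, uniformly as $d\to0$,
\begin{equation}\label{difference}
\Delta f=(p\kappa_1+o(1))\,d^{\alpha-\beta-2}g,\qquad\Delta g=(q\kappa_2+o(1))\,d^{\beta-\alpha-2}f,
\end{equation}
and $\omega:=d^{-\alpha}|f|+d^{-\beta}|g|$ is bounded. Given $m$, we claim that there is $N$ such that
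$$
\omega(x)\le N^{-m}\sup_{B_{Nd(x)}(\bar x)\setminus K}\omega
$$
whenever $d(x)$ is small enough, where $\bar x$ is the closest point of $K$. If not, we rescale these balls to $B_1$ and divide by the supremum. In the limit we get a solution of $\cL\zeta=0$ in $B_1^+$ with $|\zeta|\le t$ and $|\zeta(e_n/N)|\ge cN^{-m-1}$. For large $N$ this contradicts the bound $|\zeta|\le C_{m+2}t^{m+2}$ of Lemma \ref{linreg}. Thus $M(R,s):=\sup_{B_R\cap\{0<d<s\}}\omega$ satisfies $M(R,s)\le N^{-m}M(R+2Ns,Ns)$ for small $s$. Iterating, $\omega=O(d^m)$ in a neighborhood independent of $m$. By interior estimates, the first and second derivatives of $f$, $g$ vanish to infinite order as well.

Apply a Kelvin transform centered at a point of $K$ on the normal line, very close to the origin. This makes the complement of $K$ locally uniformly convex, and preserves the bounds on $|\Delta f|$, $|\Delta g|$ given by \eqref{difference}. In suitable coordinates the complement is $\{x_n>h(x')\}$, where $h(0)=0$, $\nabla h(0)=0$ and $D^2h>0$. Replace $d$ by the comparable concave function $d:=x_n-h(x')$, and let $\Phi:=-\tau x_n-k\log d$, $\tau\ge0$. Then
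$$
D^2\Phi\ge kd^{-2}\,\nabla d\otimes\nabla d,\qquad\nabla\Phi\cdot\nabla d\le-k/d,\qquad|\Delta^2\Phi|\le Ckd^{-4}.
$$
Let $w$ be supported near the origin and vanish to infinite order at $d=0$, and put $Z:=e^\Phi w$. Splitting $e^\Phi\Delta e^{-\Phi}$ into its symmetric and antisymmetric parts, we obtain, for large $k$ and all $\tau\ge0$,
\begin{align*}
\int e^{2\Phi}|\Delta w|^2&\ge\int4D^2\Phi(\nabla Z,\nabla Z)+\left(4D^2\Phi(\nabla\Phi,\nabla\Phi)-\Delta^2\Phi\right)Z^2\\
&\ge k^3\int d^{-4}e^{2\Phi}w^2.
\end{align*}
Let $\chi(x_n)$ be a cut-off function, equal to $1$ for $x_n\le s$ and to $0$ for $x_n\ge2s$, with $s$ small. Apply the inequality to $\chi f$ with $k+\alpha$ in place of $k$, and to $\chi g$ with $k+\beta$, and add. For a fixed large $k$, the terms coming from \eqref{difference} are absorbed, leaving
$$
\int\chi^2e^{-2\tau x_n}d^{-2k-4}\left(d^{-2\alpha}f^2+d^{-2\beta}g^2\right)\le Ce^{-2\tau s}.
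$$
Letting $\tau\to\infty$ gives $f=g=0$ for $x_n<s$.
\end{proof}

\section{Regularity of flat free boundaries}\label{s6}
To pass from flatness of $K$ to smallness of the excess, we need the following classification. Again $t=x_n$.

\begin{theorem}\label{halfspace}
Let $(u,v)$ be a $0$-solution in $B_R$ which vanishes for $t\le0$. If $K$ has no interior point in $B_R^+$, then $(u,v)=(t_+^\alpha,t_+^\beta)$.
\end{theorem}

The difficulty is to exclude oscillations of $u/t^\alpha$ against $v/t^\beta$ that repeat at every scale.

\subsection{Averaging over scales}
Let $(u,v)$ be as in Theorem \ref{halfspace}, with $R=8$. Set
$$
a:=t^{-\alpha}u,\quad b:=t^{-\beta}v,\qquad X_0:=t\partial_t,\quad X_i:=t\partial_i\ \ (1\le i<n).
$$
We write $\dot a:=X_0a$, $X':=(X_1,\dots,X_{n-1})$, $X:=(X_0,X')$ and $\Delta_0:=\sum_{j\ge0}X_j^2$. Note that $[X_0,X_i]=X_i$. By Lemma \ref{growth}(i) and Schauder estimates, $a$, $b$ and their $X$-derivatives up to order two are bounded for $|x'|,t<1$. The system becomes
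\begin{equation}\label{ab}
\Delta_0a+(2\alpha-1)\dot a=\kappa_1(b^p-a),\qquad\Delta_0b+(2\beta-1)\dot b=\kappa_2(a^q-b).
\end{equation}
Fix $0\le\chi\in C_c^\infty(\{|x'|<1\})$ with integral one. For bounded measurable $\Phi$, define
$$
\av\Phi:=\lim_{s\to0}\frac1{|\log s|}\int_s^1\!\!\int\Phi\,\chi(x')\,dx'\,\frac{dt}t,\qquad\|\Phi\|:=\av{|\Phi|^2}^{1/2},
$$
the limit being taken along a fixed ultrafilter. If $\Phi=\sum X_j\Phi_j$ in the sense of distributions, with $\Phi$, $\Phi_j$ bounded, then $\av\Phi=0$. So we can integrate by parts without boundary terms.

Let $m_1=m_1(a)$ and $m_2=m_2(b)$ be Lipschitz weights with values in $(0,1]$, equal to $1$ on $[0,1]$, and set
$$
\varphi:=\int_1^am_1,\qquad\psi:=\int_1^bm_2,\qquad w:=\varphi-\psi.
$$
Multiplying the first equation in \eqref{ab} by $\varphi$ and by $\dot\varphi=m_1\dot a$, we find
\begin{align}
\av{m_1|Xa|^2}&=\kappa_1\av{\varphi(a-b^p)},\label{id1}\\
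\av{m_1|Xa|^2}+2(\alpha-1)\av{m_1\dot a^2}&=\kappa_1\av{\dot\varphi\,b^p}+\tfrac12\av{m_1'\dot a|Xa|^2}.\label{id2}
\end{align}
In \eqref{id2} we used $X_i\dot a=X_0X_ia-X_ia$. The same identities hold for $b$. Define $\lambda_i$ and $\sigma_i\ge0$ by
$$
b^p-1=(1-\lambda_1)\psi,\quad a^q-1=(1-\lambda_2)\varphi,\quad\sigma_1:=a-1-\varphi,\quad\sigma_2:=b-1-\psi.
$$
By concavity, $0\le\lambda_1\le1-p$ where $b\le1$, and $0\le\lambda_2\le1-q$ where $a\le1$. We have $a-b^p=\sigma_1+w+\lambda_1\psi$ and $b-a^q=\sigma_2-w+\lambda_2\varphi$. Hence
\begin{equation}\label{C}
\cC:=\varphi(a-b^p)+\psi(b-a^q)=w^2+(\lambda_1+\lambda_2)\varphi\psi+\varphi\sigma_1+\psi\sigma_2.
\end{equation}
We will also use
\begin{equation}\label{cross}
(\lambda_1+\lambda_2)\varphi\psi=\lambda_1(\psi^2+\psi w)+\lambda_2(\varphi^2-\varphi w).
\end{equation}
Adding the identities for $a$ and $b$, and using $\av{X_0(\varphi+\psi+\varphi\psi)}=0$, we obtain
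\begin{equation}\label{master}
\av\cC+\frac2\alpha\av{m_1\dot a^2}+\frac2\beta\av{m_2\dot b^2}=-\av{\lambda_1\psi\dot\varphi+\lambda_2\varphi\dot\psi}+I_1+I_2,
\end{equation}
where $I_1:=\av{m_1'\dot a|Xa|^2}/(2\kappa_1)$ and $I_2:=\av{m_2'\dot b|Xb|^2}/(2\kappa_2)$.

\begin{lemma}\label{cubic}
If $\frac23\le q\le1$ and $m_1=\min\{1,a^{q-1}\}$, then
$$
|I_1|\le\tfrac95(1-q)\,\|\sqrt{m_1}\,\dot a\|\,\|\sqrt{m_1}\,(a-b^p)\|.
$$
The symmetric statement holds for $I_2$.
\end{lemma}
\begin{proof}
We may assume $q<1$. Put $N:=2\alpha-1$ and
$$
Z:=\frac2{1+q}+\int_1^a\sqrt{m_1},\qquad Y:=\frac{|XZ|^2}Z,\qquad h:=\frac{1-q}{1+q}\,\mathbf 1_{\{a>1\}}.
$$
Then $Z\ge\frac{1-q}{1+q}>0$, $0\le h\le\frac35(1-q)\le\frac15$, and $\kappa_1I_1=-\av{hY\dot Z}$. By \eqref{ab},
$$
\mathcal R:=\kappa_1\sqrt{m_1}\,(b^p-a)=\Delta_0Z+N\dot Z+hY.
$$
It suffices to show that $\|Y\|\le3\|\mathcal R\|$. Let $H:=(\sum_{j,k}|X_jX_kZ|^2)^{1/2}$. Integration by parts gives
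$$
\av{\dot Z\Delta_0Z}=\|X'Z\|^2,\quad\|H\|^2=\|\Delta_0Z\|^2+3\|X'Z\|^2,\quad\av{Y^2}\le\av{Y\Delta_0Z+2YH}.
$$
The last two come from the divergences of the bounded fields $\sum_kX_kZ\,X_jX_kZ-X_jZ\,\Delta_0Z$ and $YX_jZ$. The pointwise identities extend by approximation to $Z\in C^{1,1}_{\rm loc}$. Consequently,
\begin{align*}
\|\mathcal R\|^2&\ge\|\Delta_0Z\|^2+2N\|X'Z\|^2+2\av{hY\Delta_0Z}\\
&\ge\left\langle\tfrac13(\Delta_0Z)^2+(2h-\tfrac29)Y\Delta_0Z+\tfrac23H^2-\tfrac49YH+\tfrac29Y^2\right\rangle.
\end{align*}
As $|2h-\frac29|\le\frac29$, completing squares bounds this below by $(\frac29-\frac1{27}-\frac2{27})\|Y\|^2=\frac19\|Y\|^2$.
\end{proof}

\begin{lemma}\label{zero}
One has $\|Xa\|=\|Xb\|=0$.
\end{lemma}
\begin{proof}
It is enough to find weights for which $\|w\|=0$. Indeed, $b^p=\Psi(\psi)$ for a continuous function $\Psi$, so then $\av{\dot a\,b^p}=\av{\dot a\,\Psi(\varphi)}=0$, as $\varphi$ is a function of $a$. Now \eqref{id2} with $m_1=1$ gives $\|Xa\|=0$, and similarly for $b$. By symmetry, assume $p\ge q$, that is, $\alpha\ge\beta$. Let $\Theta:=2-p-q$.

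\medskip
\noindent\textit{Case 1: $\alpha\le12$.} Take $m_1=m_2=1$. Then $I_i=\sigma_i=0$ and $\lambda_i\in[0,1]$. Let $\lambda_0:=0$ on $\Sigma:=\{\varphi<0,\psi<0\}$ and $\lambda_0:=\frac13$ elsewhere. The function $\lambda_0\varphi\psi$ is locally Lipschitz, so $\av{\lambda_0(\psi\dot\varphi+\varphi\dot\psi)}=0$. Adding this to \eqref{master} and using Young's inequality, we get $\av{\mathcal G}\le0$, where
$$
\mathcal G:=\cC-\frac\alpha8(\lambda_1-\lambda_0)^2\psi^2-\frac\beta8(\lambda_2-\lambda_0)^2\varphi^2.
$$
We check that $\mathcal G\ge cw^2$ for some $c>0$. On $\Sigma$, \eqref{exponents} gives $\alpha\lambda_1,\beta\lambda_2\le4$. So, by \eqref{C} and \eqref{cross},
$$
\mathcal G\ge\left(1-\tfrac12(\lambda_1+\lambda_2)\right)w^2\ge\tfrac12(p+q)\,w^2.
$$
Outside $\Sigma$, with $c_i:=1-\frac32(\lambda_i-\frac13)^2\ge\frac13$,
$$
\mathcal G\ge c_2\varphi^2+c_1\psi^2-(2-\lambda_1-\lambda_2)\varphi\psi.
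$$
This suffices if $\varphi\psi\le0$. If $\varphi,\psi>0$, then $\lambda_1+\lambda_2\ge\Theta\ge4/\alpha\ge\frac13$, by concavity and \eqref{exponents}. On the polygon $\{(\lambda_1,\lambda_2)\in[0,1]^2:\lambda_1+\lambda_2\ge\frac13\}$, the function $2\sqrt{c_1c_2}-(2-\lambda_1-\lambda_2)$ is concave and symmetric. At the vertices $(\frac13,0)$, $(1,0)$, $(1,1)$ it takes the positive values $2\sqrt{5/6}-\frac53$, $2\sqrt{5/18}-1$ and $\frac23$. Hence the quadratic form is uniformly positive definite.

\medskip
\noindent\textit{Case 2: $\alpha>12$.} By \eqref{exponents}, $p,q>\frac23$, $\beta>10$, and
$$
\alpha\Theta=4+(1-p)\big(2-\beta(1-p)\big)\le4+1/\beta<4.1,\qquad\Theta<0.35.
$$
Take $m_1=\min\{1,a^{q-1}\}$ and $m_2=\min\{1,b^{p-1}\}$. Then $\lambda_1=1-p$ where $b\ge1$, so $0\le\lambda_1\le1-p$ everywhere, and likewise $0\le\lambda_2\le1-q$. By Lemma \ref{cubic} and the inequalities of Young and Cauchy--Schwarz,
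\begin{align*}
-\av{\lambda_1\psi\dot\varphi}+I_1-\frac2\alpha\av{m_1\dot a^2}&\le\frac\alpha8\left(\|\lambda_1\psi\|+\tfrac95(1-q)\|\sqrt{m_1}(a-b^p)\|\right)^2\\
&\le\frac{\alpha\Theta}8\left\langle\lambda_1\psi^2+\tfrac{81}{25}(1-q)\,m_1(a-b^p)^2\right\rangle,
\end{align*}
and similarly for $b$. Both $\alpha\Theta/8$ and $\frac{81}{25}\alpha\Theta^2/8$ are less than $\frac35$. Thus \eqref{master} gives $\av{\mathcal G}\le0$, where now
$$
\mathcal G:=\cC-\tfrac35\left(\lambda_1\psi^2+\lambda_2\varphi^2+\max\{m_1(a-b^p)^2,\,m_2(b-a^q)^2\}\right).
$$
Consider a point where the maximum is the first entry, the other case being symmetric. For $a>1$ we have $m_1(a)\cdot(a-1)\le\varphi$, that is, $m_1\sigma_1\le(1-m_1)\varphi$. Therefore
$$
m_1(a-b^p)^2\le(w+\lambda_1\psi)^2+\frac{m_1}{1-m_1}\,\sigma_1^2\le(w+\lambda_1\psi)^2+\varphi\sigma_1.
$$
The final bound also holds for $a\le1$, where $\sigma_1=0$. Using \eqref{C}, \eqref{cross}, $\varphi\sigma_1,\psi\sigma_2\ge0$ and $\lambda_i\le\frac13$, we conclude that
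\[
\mathcal G\ge\tfrac25w^2+\tfrac15\lambda_1(\psi^2-\psi w)+\lambda_2\left(\tfrac25\varphi^2-\varphi w\right)\ge\left(\tfrac25-\tfrac1{60}-\tfrac5{24}\right)w^2=\tfrac7{40}w^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{halfspace}]
By Lemma \ref{zero} and Fubini's theorem, for each $j$ the function
$$
(z',r)\mapsto\int_{B_j\cap\{t>1/j\}}\left(|Xa|^2+|Xb|^2\right)\big((z',0)+rx\big)\,dx,
$$
defined for small $r$, has mean zero. So there are $z_j\in\{t=0\}$ and $r_j\to0$ such that $(u_{z_j,r_j},v_{z_j,r_j})$ converges locally uniformly to $(a_0t_+^\alpha,b_0t_+^\beta)$, with constants $a_0=b_0^p$, $b_0=a_0^q$. By hypothesis $\{t=0\}\cap B_R\subset\Gamma$, and so the limit is not zero, by Lemma \ref{growth}(ii). Hence $a_0=b_0=1$, and Proposition \ref{epsreg} applies at $z_j$ for large $j$.

Near $z_j$, the free boundary is a graph containing $\{t=0\}$, and therefore equals it. Proposition \ref{uc} gives $(u,v)=(t_+^\alpha,t_+^\beta)$ near $z_j$. Since solutions are analytic where both components are positive, the set of points near which this equality holds is open and closed in $B_R^+$.
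\end{proof}

\subsection{The main result}

\begin{theorem}\label{main}
Let $0<p,q\le1$ and $pq<1$.
\begin{enumerate}
\item[(a)] Assume \eqref{operators} and \eqref{proportional}. There are $\eps,\gamma>0$, depending only on $n,p,q,\lambda,\Lambda$ and the H\"older exponent in \eqref{operators}, such that the following holds. If $(u,v)$ is a non-negative viscosity solution of \eqref{system}, $x_0\in\Gamma$ and
$$
\liminf_{r\to0}\fl(x_0,r)<\eps,
$$
then near $x_0$ the dead core is the subgraph of a $C^{1,\gamma}$ function.
\item[(b)] There are $\eps,c>0$, depending only on $n,p,q$, such that the following holds. If $(u,v)$ is a non-negative solution of \eqref{model} in $B_r(x_0)$, $x_0\in\Gamma$ and $\fl(x_0,r)<\eps$, then in $B_{cr}(x_0)$ the dead core is the subgraph of a real analytic function.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $(u_j,v_j)$ be $\mu_j$-solutions in $B_2$ with $0\in\Gamma_j$, $\mu_j\to0$ and $|B_2\cap(K_j\triangle\{t\le0\})|\to0$. By Lemma \ref{growth}(i), a subsequence converges locally uniformly in $B_{3/2}$ to a $0$-solution, which vanishes for $t\le0$. If the limit vanished on a ball in $B_{3/2}^+$, then by Lemma \ref{growth}(ii) a smaller fixed ball would be contained in $K_j$ for large $j$, which is impossible. By Theorem \ref{halfspace}, the limit is $(t_+^\alpha,t_+^\beta)$, so the excess tends to zero.

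Consequently, there is a universal $\eps_1$ such that every $\eps_1$-solution in $B_2$ with $0\in\Gamma$ and $\fl(0,2)\le\eps_1$ satisfies the hypotheses of Proposition \ref{epsreg}. Part (b) follows by scaling and Proposition \ref{analytic}. Part (a) follows from Lemma \ref{reduction}, since the linear change of variables alters radii and flatness only by factors depending on $n,\lambda,\Lambda$.
\end{proof}

We call $x_0\in\Gamma$ \textit{regular} if $\liminf_{r\to0}\fl(x_0,r)=0$. By De Giorgi's theorem, a set of locally finite perimeter blows up to a half-space at each point of its reduced boundary. This gives the following.

\begin{corollary}\label{reduced}
Under the assumptions of Theorem \ref{main}, the regular points form a relatively open subset of $\Gamma$, which is a $C^{1,\gamma}$ hypersurface, analytic in the case of \eqref{model}. If $K$ has locally finite perimeter, this subset is its reduced boundary.
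\end{corollary}

\section{Rigidity and Liouville type results}\label{s7}
In this section, we derive consequences of Theorem \ref{main} for the system \eqref{model}.

\begin{theorem}\label{bijection}
The map $(u,v)\mapsto K$ is a bijection from germs at $x_0$ of non-negative solutions of \eqref{model} for which $x_0$ is a regular point, onto germs of closed sets bounded by a real analytic hypersurface through $x_0$ and lying on one side of it.
\end{theorem}
\begin{proof}
The map is well defined by Theorem \ref{main}, whose proof also gives \eqref{expansion}. It is injective by Proposition \ref{uc}, and surjective by Proposition \ref{existence} below.
\end{proof}

\begin{corollary}\label{equal}
Let $p=q\in(0,1)$, and let $\Omega$ be a bounded domain with smooth connected boundary. Let $u,v\in C(\overline\Omega)$ be a non-negative solution of \eqref{model} with $u+v>0$ on $\partial\Omega$. If $\Gamma$ has a regular point, then $u\equiv v$. In particular, if $u\not\equiv v$ on $\partial\Omega$, then $K$ has measure zero or infinite perimeter.
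\end{corollary}
\begin{proof}
The pair $(v,u)$ is a solution with the same dead core, so $u=v$ near the regular point. By analyticity, $u=v$ in a component $\mathcal O$ of $\{uv>0\}\cap\Omega$. Then $u=v=0$ on $\partial\mathcal O\cap\Omega$, so $\mathcal O$ is a component of $\Omega\setminus K$. As $u+v$ is subharmonic, each component of $\Omega\setminus K$ reaches $\partial\Omega$, which has a connected collar disjoint from $K$. Hence $\mathcal O=\Omega\setminus K$. Finally, a compact set of positive measure and finite perimeter has non-empty reduced boundary.
\end{proof}

The last result needs no growth condition at infinity.

\begin{theorem}\label{liouville}
There is $\eps=\eps(n,p,q)>0$ such that every non-negative solution of \eqref{model} in $\R^n$ with $\liminf_{R\to\infty}\fl(0,R)<\eps$ is, after a rigid motion,
$$
u=c_1(x_n)_+^\alpha,\qquad v=c_2(x_n)_+^\beta,
$$
where $c_1,c_2>0$ are determined by $\kappa_1c_1=c_2^p$ and $\kappa_2c_2=c_1^q$.
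\end{theorem}
\begin{proof}
For small $\eps$, the hypothesis implies $\Gamma\ne\emptyset$. It is unaffected by translations, so we may take $0\in\Gamma$. The pair $(u/c_1,v/c_2)$ is a $0$-solution. By the proof of Theorem \ref{main}, its rescalings along a sequence $R\to\infty$ satisfy \eqref{expansion} at the origin. Let $e_n$ be the normal there. Scaling back,
$$
\left|(u/c_1)^{1/\alpha}-(x_n)_+\right|+\left|(v/c_2)^{1/\beta}-(x_n)_+\right|\le CR^{-\gamma}|x|^{1+\gamma}\quad\text{for }|x|<cR.
$$
It remains to let $R\to\infty$.
\end{proof}

\appendix

\section{Solutions with a prescribed dead core}\label{app}
We use the following Cauchy--Kovalevskaya theorem for Fuchsian systems, \cite[Theorem 3]{KR}. Let $N$ be a constant matrix such that $s^N$ is bounded for $0<s<1$, and let $\mathcal H$ be analytic. Then
\begin{equation}\label{fuchs}
t\partial_tZ+NZ=t\,\mathcal H(t,y,Z,\nabla_yZ)
\end{equation}
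has a local solution, continuous in $t\ge0$ and holomorphic in $y$, which vanishes at $t=0$.

\begin{proposition}\label{existence}
Given a real analytic hypersurface through $x_0$ and one of its sides, there is a non-negative solution of \eqref{model} near $x_0$ whose dead core is the closure of that side.
\end{proposition}
\begin{proof}
Let $(y,t)$ be normal coordinates, with $t<0$ on the given side. Then $\Delta=\partial_t^2+H(y,t)\partial_t+\Delta_t$, where $\Delta_t$ is tangential and all coefficients are analytic. For $t>0$, we look for a $0$-solution of the form
$$
u=t^\alpha\big(1+\alpha t(h_1+w_1)\big),\qquad v=t^\beta\big(1+\beta t(h_2+w_2)\big),
$$
where $h(y)$ solves $\cP(2)h=-H(y,0)(1,1)$, with $\cP$ as in Lemma \ref{linreg}. With $w':=t\nabla_yw$, the system becomes
$$
\cP(t\partial_t+2)w=t\,\mathcal H_1(t,y,w,t\partial_tw,w',\nabla_yw'),\qquad t\partial_tw'=t\nabla_y(w+t\partial_tw),
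$$
with $\mathcal H_1$ analytic. This is of the form \eqref{fuchs} for $Z=(w,t\partial_tw,w')$. The matrix $N$ is block diagonal. One block is zero, and the eigenvalues of the other have real part at least $2$, since the roots of $\det\cP$ have non-positive real part. So a solution $Z$ exists. The function $w'-t\nabla_yw$ is independent of $t$ and vanishes at $t=0$, and hence $(u,v)$ solves the system for $t>0$. As $\alpha,\beta>2$, its extension by zero is a $C^2$ solution, positive exactly where $t>0$.
\end{proof}

\end{document}
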